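\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={140mm,222mm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ball}{\mathcal B}

\title{Strategic Location of Several Facilities in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In strategic facility location, $n$ agents report their positions and a mechanism places facilities so that no agent gains by lying. We study the egalitarian cost, the largest distance from an agent to its nearest facility, and compare it to the best placement of $k$ facilities. A truthful $2$-approximation is known for one facility in any space, and for any $k$ on the line. To our knowledge, no ratio independent of $n$ was known for general $k$ in the plane, with or without additional facilities.

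We show that a few additional facilities suffice in every fixed dimension $d$. A universally truthful mechanism achieves ratio $O(1/\varepsilon)$ with $(1+\varepsilon)k+O(1)$ facilities, and ratio $O(k)$ with $k+O(1)$ facilities. With $2^{O(d)}k$ facilities, a deterministic mechanism matches the optimal cost. The dimension cannot be removed from these results. In high dimension, every truthful randomized mechanism has ratio at least $2\sqrt k-o(1)$, and a ratio bounded by an absolute constant requires $2^{\Omega(d)}$ facilities. Finally, for exactly two facilities, we improve the ratio from $O(n)$ to $2^{O(\sqrt{\log n})}$ in all dimensions.
\end{abstract}

\section{Introduction}

Facility location is the standard test problem for approximate mechanism design without money~\cite{PT}. Each of $n$ agents has a private position and wants to be close to a facility. A mechanism chooses the facilities from the reported positions, and it is \emph{truthful} if no agent can get closer to a facility by misreporting. We consider the \emph{egalitarian} cost, which is the largest distance between an agent and its nearest facility.

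With one facility, a constant approximation is immediate: placing the facility on a fixed agent is truthful and has ratio $2$. Recent work asks whether this can be improved in $\RR^d$. Nguyễn, Perotin and Simon~\cite{NPS} prove that the best ratio tends to $2$ in high dimension. They also show that, in low dimension, a mechanism does better if it may place the facility in a slightly larger space.

With $k\geq2$ facilities, even a constant approximation is a challenge. On the line, the randomized \emph{Equal Cost} mechanism has ratio $2$ for every $k$~\cite{FT16}. It gives all agents of an interval the same expected distance to the facility serving them. This has no analogue in the plane, where the expected distance to a random point is never constant on a disk. Deterministic mechanisms already fail on the line: for $k\geq3$, no anonymous one has a bounded ratio~\cite{FT14}. For two facilities in the plane, the best bound we know of is $4n$, which follows from the utilitarian guarantee of the \emph{Proportional} mechanism~\cite{LSWZ}.

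In this paper, we obtain a constant ratio for every $k$ in every fixed dimension. As in~\cite{NPS}, we give the mechanism slightly more freedom than the benchmark, here in the form of a few additional facilities. The difficulty lies in choosing the scale at which agents are grouped. This scale must depend on the reports, and an agent who forces a coarse scale would rather hide and use the well-placed facility of a neighbor. Our solution is to let the scale near each point be decided only by the agents far from that point. An agent can then remove a candidate facility only if a closer one remains available to it.

We also show that high dimension is far more harmful with several facilities than with one. The best ratio is no longer bounded, however many facilities are added.

\subsection{Summary of contributions}

All approximation ratios are measured against the optimal cost with $k$ facilities. Our main result is the following mechanism, see Section~\ref{sec:remote}. Its bound on the number of facilities holds for every outcome of the random choices.

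\begin{theorem}\label{th:main}
For every $d$ there is a constant $C_d$ with the following property. For all $k\geq1$ and $\varepsilon\in[0,1]$, there exists a universally truthful mechanism on $\RR^d$ that opens at most $(1+\varepsilon)k+C_d$ facilities and has an approximation ratio at most $C_d\min\{k,1/\varepsilon\}$, for any number of agents.
\end{theorem}

In particular, taking $\varepsilon=0$, a number of additional facilities that depends on neither $k$ nor $n$ gives a ratio independent of $n$. Randomness is only used to keep the number of facilities close to $k$. Without it, we get the following result, which contrasts with the impossibility of~\cite{FT14}.

\begin{theorem}\label{th:det}
For all $d,k\geq1$ and $\varepsilon\in(0,1]$, there exists a deterministic, anonymous and truthful mechanism on $\RR^d$ that opens at most $(65/\varepsilon)^dk+161^d$ facilities and has an approximation ratio at most $\varepsilon$.
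\end{theorem}

We then prove that the dependence on the dimension is unavoidable, see Section~\ref{sec:lb}. The bounds hold in particular in the classical setting $m=k$, where we know of no earlier lower bound above $2$.

\begin{theorem}\label{th:lb}
Consider a mechanism on $\RR^d$ that is truthful in expectation and opens at most $m$ facilities.
\begin{enumerate}
\item For fixed $k$, $m$ and $\varepsilon>0$, its approximation ratio is at least $2\sqrt k-\varepsilon$ if $d$ and $n$ are large enough.
\item If $d\geq16(1+\ln m)$ and $n\geq2^{dk}$, its approximation ratio is at least
\[
\min\left\{\sqrt{\frac k2},\ \sqrt{\frac{d}{128(1+\ln m)}}\right\}.
\]
\end{enumerate}
\end{theorem}

Hence a ratio $\alpha\geq1$ for some $k>2\alpha^2$ requires $m\geq e^{d/(128\alpha^2)-1}$. The exponential dependence on $d$ in Theorem~\ref{th:det} is therefore necessary, even for randomized mechanisms.

Our last result uses no additional facility and does not depend on the dimension, see Section~\ref{sec:two}.

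\begin{theorem}\label{th:two}
For $k=2$ and every $d$, there exists a mechanism on $\RR^d$ that is truthful in expectation, opens at most two facilities, and has an approximation ratio $2^{O(\sqrt{\log n})}$.
\end{theorem}

We do not settle whether exactly $k$ facilities allow a ratio independent of $n$. This remains open even for two facilities in the plane. We also make no attempt to optimize $C_d$, which is large.

\subsection{Closest works}

The single-facility lower bound of $2-o(1)$ was proved independently in~\cite{NPS,HI,BT}. These proofs repeatedly spread a group of colocated agents, as Alon et al.~\cite{AFPT} did on trees. Theorem~\ref{th:lb} uses the same method, and its first item follows the orthogonal steps of equal length of Barak and Talgam-Cohen~\cite{BT}. The new point is that each step still works against many facilities, while the optimum can cut the resulting path into $k$ pieces.

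Our mechanisms borrow several classical tools. Prices set by the other participants go back to Vickrey~\cite{Vickrey}, and randomly shifted grids are standard in geometric approximation~\cite{Arora}. In Section~\ref{sec:two}, the idea of placing a facility at twice a threshold, where it is useless to the agents below the threshold, comes from a deterministic mechanism of Lu et al.~\cite{LSWZ}. That section also uses probabilities proportional to distances, as in~\cite{Meyerson,LSWZ}, and random multipliers similar to the exponential shifts of~\cite{MPX}.

\subsection{Related Work}

Procaccia and Tennenholtz~\cite{PT} solved the single-facility egalitarian problem on the line. For two facilities on the line, they gave a deterministic $2$-approximation and a randomized $5/3$-approximation. Gomes et al.~\cite{GKSS} study a single facility with an enlarged output space, independently of~\cite{NPS}. Escoffier et al.~\cite{Escoffier} treat the case $k=n-1$. Most other work on several facilities concerns the utilitarian cost, see~\cite{LSWZ} and the recent papers~\cite{MP,AMS,Jia}. Another option is to force agents to use a designated facility~\cite{FT13}. In this paper, every agent is free to use the nearest one.

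\subsection{Preliminaries}

A mechanism maps a profile $(x_1,\dots,x_n)$ of points of $\RR^d$ to a nonempty finite set $F\subset\RR^d$, possibly at random. The cost of agent $i$ is $\dist(x_i,F)=\min_{z\in F}\|x_i-z\|$. The mechanism is \emph{truthful in expectation} if, whatever the other reports, no agent can decrease its expected cost by changing its own report. It is \emph{universally truthful} if it is a distribution, independent of the reports, over deterministic truthful mechanisms.

We write $\Ball(z,r)$ for the closed ball of center $z$ and radius $r$. For a finite set $A$, let $\OPT(A)$ be the smallest $r$ such that $k$ balls of radius $r$ cover $A$. Let $K=\{x_1,\dots,x_n\}$ be the set of reported points. A mechanism has approximation ratio $\alpha$ if $\E[\max_i\dist(x_i,F)]\leq\alpha\cdot\OPT(K)$ on every profile.

\section{Constant approximation with few additional facilities}\label{sec:remote}

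We first define a family of deterministic mechanisms and prove that all of them are truthful. Theorems~\ref{th:det} and~\ref{th:main} follow from two choices of the parameters.

\subsection{The \emph{Remote-price} mechanism}

The mechanism has two parameters, both fixed before the reports are known.
\begin{itemize}
\item A sequence of \emph{nets} $(L_\ell)_{\ell\in\ZZ}$. Each $L_\ell\subset\RR^d$ has finitely many points in any ball, $L_{\ell+1}\subseteq L_\ell$, and every point of $\RR^d$ is within distance $2^\ell$ of $L_\ell$.
\item A \emph{price} $\Phi$, which maps finite subsets of $\RR^d$ to $\ZZ\cup\{-\infty\}$. It is nondecreasing under inclusion, and there is an integer $N$ such that $\Phi(A)=-\infty$ if and only if $|A|\leq N$.
\end{itemize}
One should think of $\Phi(A)$ as the finest level at which we can afford to serve $A$. With the convention $2^{-\infty}=0$, we say that a pair $(z,\ell)$ is \emph{affordable} for $A$ if
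\[
\Phi\bigl(A\setminus\Ball(z,10\cdot2^\ell)\bigr)\leq\ell .
\]
The points of $A$ close to $z$ are thus ignored. We say that $z$ is \emph{offered} for $A$ at level $\ell\in\ZZ$ if $z\in L_\ell$ and $(z,\ell)$ is affordable for $A$.

The \emph{Remote-price} mechanism outputs $K$ if $|K|\leq N+1$. Otherwise, it assigns each agent to the nearest point offered for $K$, breaking ties lexicographically, and outputs the assigned points.

Let us check that the second case is well defined. For small $\ell$, a ball of radius $10\cdot2^\ell$ contains at most one point of $K$. At least $N+1$ points remain outside it, so their price is bounded below independently of $z$ and $\ell$. Hence nothing is offered at small levels, and all offered points lie in a single net. On the other hand, every point of $L_{\Phi(K)}$ is offered. Nearest offered points therefore exist, and in both cases
\begin{equation}\label{eq:cost}
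\max_i\dist(x_i,F)\leq2^{\Phi(K)} .
\end{equation}

The next lemma is the key property: an agent far from an affordable point always has a better option.

\begin{lemma}\label{lem:closer}
Let $(z,\ell)$ be affordable for $A$, with $\ell\in\ZZ\cup\{-\infty\}$. Let $x\neq z$ be a point such that $s=\|x-z\|\geq4\cdot2^\ell$. Then some point within distance $s/2$ of $x$ is offered for $A\cup\{x\}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the integer with $s/4<2^\lambda\leq s/2$. Then $\lambda>\ell$, so $2^\ell\leq2^{\lambda-1}$. Choose $y\in L_\lambda$ with $\|x-y\|\leq2^\lambda$. Every point of $\Ball(z,10\cdot2^\ell)$ is at distance at most
\[
10\cdot2^\ell+s+2^\lambda\leq(5+4+1)\,2^\lambda
\]
from $y$. The ball $\Ball(y,10\cdot2^\lambda)$ therefore contains both $\Ball(z,10\cdot2^\ell)$ and $x$, which gives
\[
(A\cup\{x\})\setminus\Ball(y,10\cdot2^\lambda)\subseteq A\setminus\Ball(z,10\cdot2^\ell).
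\]
The price of the set on the left is thus at most $\ell<\lambda$, and $y$ is offered.
\end{proof}

\begin{theorem}\label{th:truthful}
The \emph{Remote-price} mechanism is truthful, for any nets and any price.
\end{theorem}

\begin{proof}
Fix an agent with true location $x$. Let $A$ be the set of the other reports, and $K=A\cup\{x\}$. If $|K|\leq N+1$, the truthful cost is zero, so assume $|K|\geq N+2$.

Let $z$ be a facility opened when the agent reports some $x'$. Then $(z,\ell)$ is affordable for $A\cup\{x'\}$, where either $\ell$ is an integer with $z\in L_\ell$, or $\ell=-\infty$. The latter covers the case where the mechanism outputs the reports, as at most $N$ of them then differ from $z$. Since the price is monotone, $(z,\ell)$ is also affordable for $A$.

If $x\in\Ball(z,10\cdot2^\ell)$, then $(z,\ell)$ is affordable for $K$. This excludes $\ell=-\infty$, as $|K\setminus\{z\}|>N$. So $z$ is offered under the truthful report. If $x\notin\Ball(z,10\cdot2^\ell)$, Lemma~\ref{lem:closer} shows that a point closer than $z$ is offered under the truthful report. In both cases, the truthful cost is at most $\|x-z\|$.
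\end{proof}

It remains to count the facilities. In the case $|K|\geq N+2$, let $\ell(z)$ be the smallest level at which the facility $z\in F$ is offered, and let $\ell_0=\min_{z\in F}\ell(z)$. We will use two facts.

\begin{lemma}\label{lem:local}
Assume $|K|\geq N+2$.
\begin{enumerate}
\item If an agent at $x$ is assigned to $z$, then $\|x-z\|<4\cdot2^{\ell(z)}$.
\item There is a ball $\Ball_0$ of radius $10\cdot2^{\ell_0}$ such that $\Phi(K\setminus\Ball_0)\leq\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first item failed, Lemma~\ref{lem:closer} with $A=K$ would give an offered point closer to $x$ than $z$. For the second item, center $\Ball_0$ on a facility offered at level $\ell_0$.
\end{proof}

\subsection{A deterministic mechanism with $2^{O(d)}k$ facilities}

We use nets in which distinct points of $L_\ell$ are at distance at least $2^{\ell-1}$. To build them, start from a maximal $\frac12$-separated set $L_0$. For $\ell<0$, extend $L_{\ell+1}$ to a maximal $2^{\ell-1}$-separated subset of $\RR^d$. For $\ell>0$, take a maximal $2^{\ell-1}$-separated subset of $L_{\ell-1}$. By maximality, and by induction for $\ell>0$, every point is within distance $2^\ell$ of $L_\ell$. The price is
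\[
\Phi(A)=\bigl\lfloor\log_2(\varepsilon\cdot\OPT(A))\bigr\rfloor,\qquad\text{so that }N=k.
\]

\begin{proof}[Proof of Theorem~\ref{th:det}]
The mechanism depends only on $K$, so it is anonymous. It is truthful by Theorem~\ref{th:truthful}, and its ratio is at most $\varepsilon$ by~\eqref{eq:cost}. We now count the facilities, and may assume $|K|\geq k+2$. By comparing volumes, a $\sigma$-separated subset of a ball of radius $R$ has at most $(1+2R/\sigma)^d$ points.

Consider the agents in a ball $\Ball(o,\rho)$ with $\rho=M2^{\ell_0}$, and let $c$ be the distance from $o$ to the nearest offered point. These agents have costs in $[c-\rho,c+\rho]$, so their facilities lie in $\Ball(o,c+2\rho)$.
\begin{itemize}
\item If $c\leq2\rho$, these facilities belong to $L_{\ell_0}\cap\Ball(o,4\rho)$, so there are at most $(1+16M)^d$ of them.
\item If $c>2\rho$, all these costs exceed $c/2$. By Lemma~\ref{lem:local}, each of these facilities satisfies $2^{\ell(z)}>c/8$. As the nets are nested, they form a $(c/16)$-separated subset of $\Ball(o,2c)$, so there are at most $65^d$ of them.
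\end{itemize}
By Lemma~\ref{lem:local}, we have $\OPT(K\setminus\Ball_0)\leq2^{\ell_0+1}/\varepsilon$. So $K$ is covered by $k$ balls with $M=2/\varepsilon$ and one ball with $M=10$. The total is at most $(65/\varepsilon)^dk+161^d$.
\end{proof}

\subsection{A randomized mechanism with $(1+\varepsilon)k+O(1)$ facilities}

To open about $k$ facilities, almost every optimal cluster must be served by a single one. We use random lattices as nets, and a price that counts how many different choices the agents could make.

\paragraph{Nets.}
Draw a uniformly random orthogonal matrix $U$ and, independently, $\sigma$ uniformly in $[\frac12,1]$. Let
\[
h_\ell=\frac{2^\ell}{\sigma\sqrt d},\qquad L_\ell=o_\ell+h_\ell U\ZZ^d .
\]
The point $o_0$ is uniform in $h_0U[0,1)^d$, and $o_\ell=o_0$ for $\ell<0$. For $\ell\geq0$, we set $o_{\ell+1}=o_\ell+h_\ell Ue_\ell$, where the $e_\ell$ are independent and uniform in $\{0,1\}^d$. These lattices are nested, and their covering radius is $h_\ell\sqrt d/2\leq2^\ell$. Write $w_\ell(x)=U^{-1}(x-o_\ell)/h_\ell$ for the coordinates of $x$ at level $\ell$. Given $U$ and $\sigma$, the vector $w_\ell(x)$ is uniform modulo $\ZZ^d$.

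\paragraph{Cells.}
Let $V=\{a\in\ZZ^d:0<\|a\|\leq10\sqrt d\}$. The \emph{walls} of level $\ell$ are the hyperplanes
\[
\{x:a\cdot w_\ell(x)=j/2\},\qquad a\in V,\ j\in\ZZ .
\]
Two points are in the same \emph{cell} of level $\ell$ if, for each wall of that level, they lie strictly on the same side of it or both lie on it. Cells have the following properties.
\begin{itemize}
\item[(a)] A wall of level $\ell+1$ is a wall of level $\ell$, since $w_\ell(x)-2w_{\ell+1}(x)$ is a constant integer vector. So cells get finer as $\ell$ decreases.
\item[(b)] A cell of level $\ell$ has diameter at most $h_\ell\sqrt d/2\leq2^\ell$, since $V$ contains the standard basis.
\item[(c)] The bisector of two distinct points $z,z'\in L_\ell$ with $\|z-z'\|\leq10\cdot2^\ell$ is a wall of level $\ell$. Indeed, let $u,u'\in\ZZ^d$ be their coordinates. Then $u-u'\in V$, and the bisector has equation $2(u-u')\cdot w_\ell(x)=\|u\|^2-\|u'\|^2$.
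\item[(d)] A ball of radius $10\cdot2^\ell$ meets at most $c_d$ cells of level $\ell$, for an integer $c_d$ depending only on $d$. Indeed, it meets at most $400d+1$ walls for each $a\in V$.
\end{itemize}

\paragraph{Price.}
Fix an integer $b$ with $1\leq b\leq k$, and let $N=k+bc_d$. We define $\Phi(A)$ as the infimum of the levels at which $A$ meets at most $N$ cells. This function is monotone. It is less than $+\infty$ by~(d), and it equals $-\infty$ exactly when $|A|\leq N$ by~(b).

\begin{lemma}\label{lem:count}
The mechanism always opens at most $N+c_d$ facilities.
\end{lemma}

\begin{proof}
Assume $|K|\geq N+2$, as the other case is immediate. By Lemma~\ref{lem:local} and~(a), the set $K\setminus\Ball_0$ meets at most $N$ cells of level $\ell_0$. By~(d), the set $K$ meets at most $N+c_d$ of them. It therefore suffices to show that two agents $x,x'$ in the same cell of level $\ell_0$ are assigned to the same facility.

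Suppose they are assigned to $z\neq z'$, with $\ell=\ell(z)\leq\ell(z')$. Then $\ell\geq\ell_0$ and $z,z'\in L_\ell$. By Lemma~\ref{lem:local} and~(b),
\[
\|x'-z'\|\leq\|x'-z\|\leq\|x'-x\|+\|x-z\|\leq5\cdot2^\ell ,
\]
so $\|z-z'\|\leq10\cdot2^\ell$. By~(c) and~(a), the bisector of $z$ and $z'$ is a wall of level $\ell_0$. Hence $x$ and $x'$ rank $z$ and $z'$ in the same way, including in case of a tie. This is a contradiction.
\end{proof}

We now bound the price. A ball is \emph{cut} at level $\ell$ if it meets a wall of that level. A ball of radius $r$ is cut with probability $O(r/2^\ell)$. This is not enough, because a cut may cost $2^\ell$ and there are infinitely many levels. We need the following bound for two balls, which is the reason for drawing $U$ and $\sigma$. In the rest of this section, $O(\cdot)$ hides constants depending only on $d$.

\begin{lemma}\label{lem:pair}
Let $c,c'$ be fixed points with $\|c-c'\|\geq2^\ell$. The probability that $\Ball(c,r)$ and $\Ball(c',r)$ are both cut at level $\ell$ is $O\bigl((r/2^\ell)^2\bigr)$.
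\end{lemma}

\begin{proof}
Let $w=w_\ell(c)$, $v=U^{-1}(c'-c)/h_\ell$ and $\eta=10d\,r/2^\ell$. If both balls are cut, there are $a,a'\in V$ such that
\begin{equation}\label{eq:cut}
\dist\bigl(a\cdot w,\tfrac12\ZZ\bigr)\leq\eta
\qquad\text{and}\qquad
\dist\bigl(a'\cdot(w+v),\tfrac12\ZZ\bigr)\leq\eta .
\end{equation}
It suffices to show that~\eqref{eq:cut} has probability $O(\eta^2)$ for fixed $a$ and $a'$.

If $a$ and $a'$ are linearly independent, then given $U$ and $\sigma$, the pair $(a\cdot w,a'\cdot w)$ is uniform modulo $\ZZ^2$. The probability is then at most $(4\eta)^2$.

Otherwise, $qa'=pa$ for some nonzero integers $p,q$ of absolute value at most $10\sqrt d$. Since $p\,a\cdot v=q\,a'\cdot(w+v)-p\,a\cdot w$, the event~\eqref{eq:cut} implies
\begin{equation}\label{eq:phase}
\dist\bigl(p\,a\cdot v,\tfrac12\ZZ\bigr)\leq20\sqrt d\,\eta .
\end{equation}
This condition depends only on $U$ and $\sigma$. Given these variables, the first condition of~\eqref{eq:cut} has probability at most $4\eta$. It remains to show that~\eqref{eq:phase} has probability $O(\eta)$.

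The variable $p\,a\cdot v$ is distributed as $\mu\sigma\omega$, where $\omega$ is a coordinate of a uniform unit vector, independent of $\sigma$, and
\[
\mu=|p|\,\|a\|\sqrt d\,\|c-c'\|/2^\ell\geq1 .
\]
The product $\sigma\omega$ lies in $[-1,1]$ and has density $O(1)$. Outside $[-\frac14,\frac14]$, conditioning on $\omega$ bounds this density by $8$. Inside this interval, we condition on $\sigma$ and use that $\omega$ has a bounded density on $[-\frac12,\frac12]$. We may assume $\eta\leq1$. Then~\eqref{eq:phase} confines $\sigma\omega$ to $O(\mu)$ intervals of length $O(\eta/\mu)$, so its probability is $O(\eta)$.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The random choices do not depend on the reports, so the mechanism is universally truthful by Theorem~\ref{th:truthful}.

Let $r=\OPT(K)$. If $r=0$, the mechanism outputs $K$ and has cost zero. Otherwise, fix $k$ balls of radius $r$ covering $K$, and a level $\ell$ with $2^\ell\geq r$. Among the balls cut at level $\ell$, choose a maximal family whose centers are pairwise at distance at least $2^\ell$. Suppose that this family has at most $b$ members. Then all cut balls are contained in $b$ balls of radius $2\cdot2^\ell$, while each other ball lies in a single cell. So $K$ meets at most $k+bc_d=N$ cells, and $\Phi(K)\leq\ell$.

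Consequently, if $\Phi(K)>\ell$, then at least $\binom{b+1}2\geq b^2/2$ pairs of balls are both cut and have centers at distance at least $2^\ell$. There are at most $k^2/2$ pairs. Lemma~\ref{lem:pair} and Markov's inequality give
\[
\Pr[\Phi(K)>\ell]=O\left(\Bigl(\frac{kr}{b\,2^\ell}\Bigr)^2\right).
\]
Let $\ell_1$ be the smallest level with $2^{\ell_1}\geq kr/b$, and note that $kr/b\geq r$. By~\eqref{eq:cost}, the expected cost is at most
\[
\E\bigl[2^{\Phi(K)}\bigr]\leq2^{\ell_1}+\sum_{\ell\geq\ell_1}2^{\ell+1}\Pr[\Phi(K)>\ell]=O\Bigl(\frac kb\Bigr)\cdot r .
\]
Finally, take $b=\max\{1,\lceil\varepsilon k/c_d\rceil\}$. Then $k/b\leq\min\{k,c_d/\varepsilon\}$. By Lemma~\ref{lem:count}, at most $(1+\varepsilon)k+2c_d$ facilities are opened.
\end{proof}

\section{Lower bounds for randomized truthful mechanisms in $\RR^d$}\label{sec:lb}

In this section, we build a path along which the expected distance to the facilities keeps growing. The reason is that a random step in high dimension is almost orthogonal to the directions of all $m$ facilities at once.

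A \emph{cube of dimension $q$} is the set of the $2^q$ unit vectors whose entries are $\pm1/\sqrt q$ on $q$ given coordinates, and zero elsewhere.

\begin{lemma}\label{lem:step}
Let $Q$ be a cube of dimension $q$, and assume that $\kappa=\sqrt{2(1+\ln m)/q}\leq1$. Let $F$ be a random set of at most $m$ points with $\E[\dist(p,F)]\geq f$. Then there exists $u\in Q$ such that
\[
\E[\dist(p+u,F)]\geq\psi(f):=\sqrt{(f-\kappa)_+^2+(1-\kappa^2)^2}.
\]
\end{lemma}

\begin{proof}
Assume $p=0$, and draw $u$ uniformly in $Q$, independently of $F$. Let $\zeta\in[0,1]$ be the maximum of $0$ and of the values $u\cdot z/\|z\|$ for $z\in F\setminus\{0\}$. Hoeffding's inequality and a union bound give $\Pr[\zeta^2>t]\leq me^{-qt/2}$, so
\[
\E[\zeta^2]\leq\int_0^\infty\min\{1,me^{-qt/2}\}\,dt=\kappa^2 .
\]
In particular, $\E[\zeta]\leq\kappa$. For every $z\in F$,
\[
\|u-z\|^2\geq(\|z\|-\zeta)^2+1-\zeta^2\geq(\dist(0,F)-\zeta)_+^2+(1-\zeta^2)^2 .
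\]
So $\dist(u,F)$ is at least the norm of the vector $\bigl((\dist(0,F)-\zeta)_+,\,1-\zeta^2\bigr)$. By convexity of the norm, its expectation over $u$ and $F$ is at least $\psi(f)$. Some $u\in Q$ does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Fix cubes $Q_1,\dots,Q_T$ of dimension $q$, and assume $n\geq2^{qT}$. In the instance $I_0$, all agents are at a point $p_0$, and we set $f_0=0$. Suppose that in $I_{t-1}$ the expected distance from $p_{t-1}$ to the facilities is at least $f_{t-1}$. We obtain $I_t$ by spreading the agents of $p_{t-1}$ as evenly as possible over $p_{t-1}+Q_t$.

Move these agents one at a time. No move decreases the expected distance from $p_{t-1}$ to the facilities, since it would otherwise be a profitable lie. By Lemma~\ref{lem:step}, there is then a point $p_t=p_{t-1}+u_t$, with $u_t\in Q_t$, whose expected distance to the facilities in $I_t$ is at least $f_t=\psi(f_{t-1})$. At least $2^{q(T-t)}$ agents are located at $p_t$, so the cost of the mechanism on $I_t$ is at least $f_t$.

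For the first item, let $T=ks$ for a large integer $s$. Take the cubes on disjoint sets of coordinates, which is possible if $d\geq qT$. As $q\to\infty$, we have $\kappa\to0$ and $f_T\to\sqrt T$. Split the path into $k$ pieces of $s$ steps. Consider the piece from $p_a$ to $p_{a+s}$ and its midpoint $c=(p_a+p_{a+s})/2$. For $a<t\leq a+s$ and $u\in Q_t$, orthogonality gives
\[
\|p_{t-1}+u-c\|^2=\frac{s-1}4+\Bigl\|u-\frac{u_t}2\Bigr\|^2\leq\frac{s+8}4 .
\]
Hence $\OPT(I_T)\leq\sqrt{s+8}/2$, and the ratio is at least $2f_T/\sqrt{s+8}$. Choosing $s$ and then $q$ large enough makes it at least $2\sqrt k-\varepsilon$.

For the second item, take $T=k$ and $q=d$, so that $\kappa^2\leq1/8$. Every instance is covered by the unit balls centered at $p_0,\dots,p_{k-1}$, so the ratio is at least $\max_tf_t$. If $f_{t-1}\leq1/(8\kappa)$, then
\[
f_t^2\geq f_{t-1}^2-2\kappa f_{t-1}+1-2\kappa^2\geq f_{t-1}^2+\frac12 .
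\]
So either some $f_t$ exceeds $1/(8\kappa)$, or $f_k\geq\sqrt{k/2}$.
\end{proof}

\section{Exactly two facilities in any dimension}\label{sec:two}

We now place two facilities, with $k=2$. The first one is put on agent~$1$, who has no reason to lie. We take this point as the origin. The \emph{gain} of an agent at $x$ from a second facility at $z$ is $g(z)=(\|x\|-\|x-z\|)_+$. Minimizing the expected cost is equivalent to maximizing the expected gain. By the triangle inequality,
\begin{equation}\label{eq:gain}
g(z)\leq\min\bigl\{\|z\|,\ (2\|x\|-\|z\|)_+\bigr\}.
\end{equation}

\subsection{The \emph{Rising-threshold} mechanism}

The agents take turns, and each may claim the second facility if it is far enough from the origin. A claim raises the threshold by a large factor. As a result, an agent who barely passes the threshold has little to gain by hiding. The same agent would have been served exactly had its turn come slightly earlier, and this possibility outweighs the gain.

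Let $\beta\geq2$ be a parameter, and $B=4\beta4^\beta$. For each agent $j\geq2$, draw independently a \emph{time} $\gamma_j\in(0,1]$ and a factor $\xi_j\geq1$, with
\[
\Pr[\gamma_j\leq t]=t^\beta\quad(0\leq t\leq1),\qquad\Pr[\xi_j\geq t]=1/t\quad(t\geq1).
\]
The \emph{score} of agent $j$ is $y_j=\|x_j\|/\gamma_j$. Initially, the second facility $z$ is at the origin and the \emph{threshold} is $\theta=0$. We scan the agents $j\geq2$ by increasing time. If $y_j\leq\theta$, nothing happens. Otherwise, agent $j$ \emph{claims} the facility, and we set
\[
a=\max\{y_j,2\theta\},\qquad z\leftarrow\gamma_ja\,\frac{x_j}{\|x_j\|},\qquad\theta\leftarrow B\xi_ja .
\]
The mechanism outputs the origin and the final value of $z$. The following properties are immediate from the definition.
\begin{itemize}
\item[(P1)] The threshold never decreases. After the turn of agent $j$, it is at least $y_j$.
\item[(P2)] If the threshold is $\theta$ at time $\gamma$, every later claim places $z$ at norm at least $2\gamma\theta$.
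\item[(P3)] A claim by $j$ places $z$ at a norm between $\|x_j\|$ and $2\|x_j\|$. At any time $\gamma$, the current values satisfy $\|z\|\leq\gamma\theta/B$.
\end{itemize}

\begin{lemma}\label{lem:threshold}
Fix the reports and the times. Consider consecutive turns with largest score $y$, which start with a threshold $\theta<v$ and end with the threshold $\theta'$. Then $\Pr[\theta'\geq v]\leq4By/v$. Moreover, if $y>\theta$, then $\Pr[\theta'\geq v]\geq\min\{1,y/v\}$.
\end{lemma}

\begin{proof}
The successive values of $a$ are at most $2y$ and grow by a factor at least $B\geq2$, so their sum is at most $4y$. Given the past, a claim brings the threshold to at least $v$ with probability at most $Ba/v$. This proves the upper bound.

If $y>\theta$, then by (P1) exactly one claim brings the threshold from below $y$ to at least $y$. The lower bound is immediate if $v\leq y$. Otherwise, it follows by conditioning on this claim, since $\Pr[Ba\xi_j\geq v\mid Ba\xi_j\geq y]\geq y/v$ for every $a$.
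\end{proof}

\begin{lemma}\label{lem:ratio}
The approximation ratio of \emph{Rising-threshold} is $O(Bn^{1/\beta})$.
\end{lemma}

\begin{proof}
Let $r=\OPT(K)$ and $D=\max_j\|x_j\|$. The cost never exceeds $D$, so assume $D>8r$. The agents of the optimal ball containing agent~$1$ have norm at most $2r$. Call the other agents \emph{far}. They are within distance $2r$ of each other, and their norms lie in $[3D/4,D]$.

Let $j$ be the first far agent in the scan, and suppose that the threshold is below $y_j/2$ at its turn. Then $z$ is placed at $x_j$. The new threshold is at least $By_j$, while later scores are at most $D/\gamma_j\leq4y_j/3$. So $z$ does not move again, and the cost is at most $2r$.

Let $\gamma_{\min}$ be the smallest time. The scores before $j$ are at most $2r/\gamma_{\min}$, and $y_j\geq3D/4$. By Lemma~\ref{lem:threshold}, given the times, the threshold reaches $y_j/2$ before the turn of $j$ with probability at most $22Br/(\gamma_{\min}D)$. The expected cost is thus at most $2r+22Br\,\E[1/\gamma_{\min}]$. We conclude with
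\[
\E[1/\gamma_{\min}]\leq\int_0^\infty\min\{1,nt^{-\beta}\}\,dt\leq2n^{1/\beta}.\qedhere
\]
\end{proof}

\subsection{Truthfulness}

Fix an agent $i\geq2$ with true location $x$, and a lie $x'$. Let $s=\|x\|$ and $s'=\|x'\|$. We may assume $s>0$. We run three scans with the same random variables: the \emph{truthful} scan, the \emph{lying} scan, and the \emph{absent} scan in which $i$ is skipped. Let $G$ and $G'$ be the gains of $i$ in the first two. Our goal is to show $\E[G-G']\geq0$.

Let $H$ denote the \emph{history}, which consists of all the times and of the factors $\xi_j$ of the agents before $i$. It determines the time $\gamma=\gamma_i$ and the threshold $\theta$ at the turn of $i$. It also determines the largest score $\rho$ of the agents after $i$, with $\rho=0$ if there is none.

The first lemma shows that a lie can only help when $i$ would be the last agent to claim and avoids doing so.

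\begin{lemma}\label{lem:only}
We have $\E[G-G'\mid H]\geq0$, unless $s'\leq\gamma\theta<s$ and $\rho\leq\theta$.
\end{lemma}

\begin{proof}
Suppose first that $s\leq\gamma\theta$. By (P2) and~\eqref{eq:gain}, every claim from the turn of $i$ onward gives $i$ a zero gain. The facility in place before that turn is final in the truthful scan whenever it is final in the lying scan. So $G\geq G'$.

Suppose now that $s>\gamma\theta$. Let $t=\max\{s,2\gamma\theta\}$, and define
\[
\pi(\tau)=\min\Bigl\{1,\frac{B\tau}{\gamma\rho}\Bigr\},\qquad W=(2s-t)\,\pi(t),
\]
where $\pi\equiv1$ if $\rho=0$. In the truthful scan, $i$ places $z$ at $tx/s$, and this claim is final with probability $\pi(t)$. Hence $\E[G\mid H]\geq W$.

Outside the case excluded in the statement, the lying scan contains a claim at or after the turn of $i$. It therefore suffices to prove the following statement. Starting from any of these turns, with any threshold at least $\theta$, the claims still to come contribute at most $W$ to the expected gain. We proceed by backward induction on the turns. A turn without a claim changes nothing, so consider a claim by some agent $j$, possibly $i$, that places $z$ at norm $\tau\geq2\gamma\theta$.

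By (P1), this claim can be final only if the new threshold $B\xi_j\tau/\gamma_j$ is at least $\rho$. As $\gamma_j\geq\gamma$, this has probability at most $\pi(\tau)$. By~\eqref{eq:gain}, the claim contributes at most
\[
\min\{\tau,(2s-\tau)_+\}\,\pi(\tau)\leq\min\{1,\tau/s\}\,W .
\]
To check this inequality for $\tau\geq t$, note that $(2s-\tau)_+\pi(\tau)$ is nonincreasing on $[s,\infty)$. For $\tau<t$, we have $t=s$ and $\pi(\tau)\leq\pi(s)$.

Moreover, $B\xi_j\tau\geq s$ holds with probability at least $\min\{1,\tau/s\}$. In that event, (P2) shows that all subsequent claims have norm at least $2s$ and give a zero gain. Otherwise, they contribute at most $W$ by induction. The total is at most $W$.
\end{proof}

We now compare what the lie may win in the remaining case with what it loses elsewhere. Let $z^*$ and $\theta^*$ be the final facility and threshold of the absent scan. They are independent of $\gamma$. We define
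\[
\Delta=\min\Bigl\{\|x-x'\|,\frac s{2B}\Bigr\},\qquad
\mathcal E=\Bigl\{\|z^*\|\leq\frac sB\ \text{ and }\ \gamma\theta^*\leq\frac s4\Bigr\}.
\]

\begin{lemma}\label{lem:win}
Let $\mathcal X$ be the event that $s'\leq\gamma\theta<s$ and $\rho\leq\theta$. Then
\[
\E[(G'-G)_+\mathbf 1_{\mathcal X}]\leq\frac\Delta4\Pr[\mathcal E].
\]
\end{lemma}

\begin{proof}
On $\mathcal X$, the lying scan coincides with the absent scan, and $\theta^*=\theta$. By (P3) and~\eqref{eq:gain}, we have $G'\leq\|z^*\|\leq s/B$. In the truthful scan, the claim of $i$ is final, so $G=\min\{s,2(s-\gamma\theta^*)\}$. Hence $G'>G$ requires $s-\gamma\theta^*<s/(2B)$. We also have $s-\gamma\theta^*\leq s-s'\leq\|x-x'\|$. The expectation in the statement is therefore at most
\[
\frac sB\,\Pr\Bigl[\|z^*\|\leq\frac sB\ \text{ and }\ s-\Delta\leq\gamma\theta^*<s\Bigr].
\]
Condition on the absent scan, where we may assume $\theta^*>0$. The distribution function $R(v)=\min\{1,(v/\theta^*)^\beta\}$ of $\gamma\theta^*$ satisfies $R(\lambda v)\geq\lambda^\beta R(v)$ for $\lambda\in[0,1]$. Thus
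\[
R(s)-R(s-\Delta)\leq\frac{\beta\Delta}s\,R(s)\leq\frac{\beta4^\beta\Delta}s\,R(s/4).
\]
The result follows from $B=4\beta4^\beta$.
\end{proof}

\begin{lemma}\label{lem:lose}
Let $\mathcal S$ be the event that $\gamma\theta\leq s/4$ and $\gamma\rho\leq s/4$. Then
\[
\E[(G-G')\mathbf 1_{\mathcal S}]\geq\frac\Delta4\Pr[\mathcal E].
\]
\end{lemma}

\begin{proof}
By (P1), we have $\theta^*\geq\max\{\theta,\rho\}$, so $\mathcal E\subseteq\mathcal S$. Fix a history $H$ in $\mathcal S$. All probabilities below are conditional on $H$. In the truthful scan, $i$ places $z$ at $x$ and this claim is final. So $G=s\geq G'$, and it suffices to show $\E[s-G']\geq\frac\Delta4\Pr[\mathcal E]$. We distinguish three cases.

\emph{The lie makes no claim.} The lying scan is then the absent scan. On $\mathcal E$, we have $s-G'\geq s-s/B\geq\Delta$.

\emph{The lie makes a claim and $s'>s/2$.} As $2\gamma\theta\leq s/2$, the claim places $z$ at $x'$. It is final, since the new threshold is at least $Bs'/\gamma\geq\rho$. So $s-G'=\min\{s,\|x-x'\|\}\geq\Delta$.

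\emph{The lie makes a claim and $s'\leq s/2$.} This claim has norm at most $s/2$. Let $j$ be the first agent after $i$ with $\|x_j\|>s/4$. By (P3), the claims strictly between $i$ and $j$ also have norm at most $s/2$. If there is no such $j$, then $s-G'\geq s/2\geq\Delta$ and we are done.

Otherwise, let $v$ be the largest score among $j$ and the agents after $j$. In a given scan, let $\mathcal A$ be the event that the threshold is at least $v$ when the turn of $j$ begins. This holds exactly when no claim is made from that turn onward. In the lying scan, $\mathcal A$ implies $s-G'\geq s/2$. In the absent scan, $\mathcal E$ implies $\mathcal A$. Indeed, by (P1)--(P3), any claim from the turn of $j$ onward has norm at least $\|x_j\|>s/B$.

We now compare the probabilities of $\mathcal A$ in these two scans. If $\theta\geq v$, both equal $1$. Otherwise, let $y$ be the largest score strictly between $i$ and $j$, or $0$ if there is none. If $y\leq\theta$, then $\mathcal A$ has probability zero in the absent scan. If $y>\theta$, Lemma~\ref{lem:threshold} shows that its probability is at most $\min\{1,4By/v\}$ in the absent scan, and at least $\min\{1,y/v\}$ in the lying scan. In all cases, $\mathcal A$ has probability at least $\Pr[\mathcal E]/(4B)$ in the lying scan. Hence
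\[
\E[s-G']\geq\frac s{8B}\Pr[\mathcal E]\geq\frac\Delta4\Pr[\mathcal E].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The events $\mathcal S$ and $\mathcal X$ are determined by the history. We split $\E[G-G']$ over $\mathcal S$, $\mathcal X\setminus\mathcal S$, and the remaining histories. By Lemmas~\ref{lem:lose}, \ref{lem:win} and~\ref{lem:only} respectively,
\[
\E[G-G']\geq\frac\Delta4\Pr[\mathcal E]-\frac\Delta4\Pr[\mathcal E]+0=0 .
\]
So the mechanism is truthful in expectation. By Lemma~\ref{lem:ratio}, its ratio is $O(\beta4^\beta n^{1/\beta})$. Choosing $\beta=\max\{2,\sqrt{(\log_2n)/2}\}$ gives a ratio of $O\bigl(\sqrt{\log n}\cdot2^{\sqrt{8\log_2n}}\bigr)$.
\end{proof}

\end{document}
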